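# A one-page proof of the area Schwarz lemma for spherically convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kourou and Roth proved that a spherically convex function does not increase the spherical area of the disks $|z|<r$, and that the area ratio is monotone in $r$. We prove both statements, with their equality cases, from the Schwarz–Pick lemma, Green's formula and Parseval's identity. The monotonicity proof needs only that the image lies in a hemisphere. A separate supplement answers their question on the monotonicity of spherical length.

## 1. The theorem and its known proofs

Let $\mathbb D$ be the unit disk, and give $\widehat{\mathbb C}$ the spherical metric $|dw|/(1+|w|^2)$. A *rotation* is an orientation-preserving isometry of this metric, such as $w\mapsto (w-a)/(1+\bar aw)$. The disk $\mathbb D$ is an open hemisphere.

A domain is *spherically convex* if it contains the shorter great-circle arc between any two of its non-antipodal points. A univalent meromorphic function $f$ on $\mathbb D$ is *spherically convex* if $f(\mathbb D)$ is. For $0<r<1$ put
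$$
f^\#=\frac{|f'|}{1+|f|^2},\qquad A(r)=\iint_{r\mathbb D}(f^\#)^2\,dx\,dy,\qquad A_0(r)=\frac{\pi r^2}{1+r^2}.
$$
Thus $A(r)$ is the spherical area of $f(r\mathbb D)$, counted with multiplicity, and $A_0(r)$ is that of $r\mathbb D$. Following $f$ by a rotation changes neither $f^\#$ nor $A$.

The main result of Kourou and Roth is the following.

**Theorem 1** ([KR, Theorems 1.1 and 1.2]). *Let $f$ be spherically convex. If $f$ is a rotation, then $A\equiv A_0$. Otherwise:*

*(a) $A(r)<A_0(r)$ for every $0<r<1$;*

*(b) $A/A_0$ is strictly increasing on $(0,1)$.*

**Known proofs.** The proof of (a) in [KR] starts from the Ma–Minda analytic characterization of spherical convexity [MM]. Following Mejía and Pommerenke [MP], it constructs a family of functions with positive real part. Averaging them bounds the total curvature of the image of $|z|=r$, and Gauss–Bonnet converts this into (a). Part (b) is then deduced from (a) and the spherical isoperimetric inequality.

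The shortest earlier route I know is the classical length–area argument associated with Dufresnoy [D]; see also Yamashita [Y]. The spherical isoperimetric inequality and Cauchy–Schwarz show that $A/(r^2(\pi-A))$ is nondecreasing. Together with $A\le\pi/2$ and an analysis of equality, this gives Theorem 1. On that route, both parts rest on the spherical isoperimetric theorem.

**What is new.** The proof in Section 2 uses no isoperimetric theorem, no curvature, and no result from the theory of spherically convex functions. It rests on the following inclusion: after a rotation, $f(r\mathbb D)$ lies inside $r\mathbb D$. This gives (a) at once. It also reduces (b) to the inequality $n\le n^2$ for integers $n$. Equality needs no separate analysis.

The same proof gives a stronger statement.

**Theorem 2.** *Let $f$ be a nonconstant meromorphic function mapping $\mathbb D$ into an open hemisphere. If $f$ is not a rotation, then $(A/A_0)'>0$ on $(0,1)$.*

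Here $f$ need not be univalent, and $A$ may be arbitrarily large. The hemisphere cannot be replaced by a larger cap: for $f(z)=cz$ with $c>1$, the ratio $c^2(1+r^2)/(1+c^2r^2)$ decreases.

The ingredients are classical. Lemma 1 is standard, and comparison with a hemisphere appears in Minda's work [M]. Lemma 3 combines Lambert's equal-area projection with Hurwitz's Fourier formula for area [H].

## 2. The proof

**Lemma 1.** *If $\Omega$ is a spherically convex domain and $b\notin\Omega$, then $\Omega$ lies in an open hemisphere that omits $b$.*

*Proof.* View the sphere in $\mathbb R^3$, centered at the origin. Suppose $\Omega$ contains antipodal points $\pm p$. Take the great semicircle from $p$ through $b$ to $-p$, and shorten it slightly at both ends. Its endpoints remain in $\Omega$, so $b\in\Omega$, a contradiction.

Hence the open cone $C=\{tx:t>0,\ x\in\Omega\}$ is convex. Separating it from $b$ gives a linear functional that is positive on $C$ and nonpositive at $b$. ∎

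**Lemma 2.** *Let $f:\mathbb D\to\mathbb D$ be holomorphic and not a rotation, and let $0<r<1$. Then there is a rotation $T$ such that $|T(f(z))|<r$ for $|z|\le r$.*

*Proof.* We may assume $a=f(0)\ge0$. If $a=0$, this is Schwarz's lemma.

Let $a>0$. By Schwarz–Pick, $f$ maps $|z|\le r$ into the closed disk with diameter $[x_-,x_+]$, where $x_\pm=(a\pm r)/(1\pm ar)$. Write $x_\pm=\tan(c\pm\delta)$ with $|c\pm\delta|<\pi/4$. The rotation $T(w)=(w-\tan c)/(1+w\tan c)$ maps this disk onto $|w|\le\tan\delta$. Finally,
$$
\tan2\delta=\frac{x_+-x_-}{1+x_+x_-}=\frac{1-a^2}{1+a^2}\cdot\frac{2r}{1-r^2}<\frac{2r}{1-r^2}=\tan(2\arctan r),
$$
so $\tan\delta<r$. ∎

**Lemma 3.** *Let $g$ be holomorphic near $|z|\le r$, and put $\gamma(t)=g(re^{it})$. Then*
$$
2\iint_{r\mathbb D}(g^\#)^2\,dx\,dy\le\int_0^{2\pi}\frac{|\gamma'|^2}{1+|\gamma|^2}\,dt .
$$

*Proof.* Put $G=\gamma/\sqrt{1+|\gamma|^2}=\sum_{n\in\mathbb Z}c_ne^{int}$. The map $w\mapsto w/\sqrt{1+|w|^2}$ preserves arguments. It scales lengths by $(1+|w|^2)^{-1/2}$ along circles about $0$, and by $(1+|w|^2)^{-3/2}$ along rays. Therefore
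$$
\operatorname{Im}(\bar GG')=\frac{\operatorname{Im}(\bar\gamma\gamma')}{1+|\gamma|^2},\qquad |G'|^2\le\frac{|\gamma'|^2}{1+|\gamma|^2}.
$$
With $w=u+iv$ we have
$$
d\left(\frac{u\,dv-v\,du}{1+|w|^2}\right)=\frac{2\,du\wedge dv}{(1+|w|^2)^2}.
$$
Pull this identity back by $g$. Green's formula and Parseval's identity give
$$
2\iint_{r\mathbb D}(g^\#)^2\,dx\,dy=\int_0^{2\pi}\operatorname{Im}(\bar GG')\,dt
=2\pi\sum n|c_n|^2\le2\pi\sum n^2|c_n|^2=\int_0^{2\pi}|G'|^2\,dt .
$$
The bound on $|G'|^2$ finishes the proof. ∎

**Proof of Theorems 1 and 2.** The case of a rotation is trivial, so suppose $f$ is not one. A univalent image of $\mathbb D$ is not compact, so it omits a point. By Lemma 1 we may therefore assume, in both theorems, that $f(\mathbb D)\subset\mathbb D$.

Fix $r$, take $T$ from Lemma 2, and put $g=T\circ f$ and $\gamma(t)=g(re^{it})$. Then $g(r\mathbb D)$ lies in a compact subset of $r\mathbb D$. If $f$ is univalent, this gives $A(r)<A_0(r)$, which is (a).

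In all cases $|\gamma|<r$ and $\gamma$ is nonconstant. So Lemma 3 gives
$$
2A(r)<(1+r^2)\int_0^{2\pi}\frac{|\gamma'|^2}{(1+|\gamma|^2)^2}\,dt=(1+r^2)\,rA'(r).
$$
That is,
$$
\frac{A'(r)}{A(r)}>\frac{2}{r(1+r^2)}=\frac{A_0'(r)}{A_0(r)} .
$$
This proves Theorem 2 and (b). ∎

Since $A/A_0\to f^\#(0)^2$ as $r\to0$, we also obtain [KR, Corollary 1.1]: $A(r)\ge f^\#(0)^2A_0(r)$, with equality only for rotations.

## 3. Supplement: length and total curvature

The proof of the main theorem is complete. This section proves an additional result by a different argument.

Let $\mathcal L(r)$ be the spherical length of the image of $|z|=r$, divided by that of $|z|=r$ itself. Let $\Phi(r)$ be the corresponding ratio of total geodesic curvatures. Kourou and Roth prove that both ratios increase when $f$ is spherically convex and *centrally normalized*, a condition that includes $f(0)=f''(0)=0$ [KR, Theorems 1.5 and 1.6]. They leave open whether $\mathcal L$ increases for every spherically convex $f$. We show that neither result needs the normalization.

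**Theorem 3.** *Let $f$ be spherically convex and not a rotation. For every $p>0$, the mean*
$$
M_p(r)=\frac1{2\pi}\int_0^{2\pi}\big[(1+r^2)f^\#(re^{it})\big]^p\,dt
$$
*is strictly increasing on $(0,1)$. So are $\mathcal L$ and $\Phi$.*

We use a coefficient bound of Ma and Minda [MM]. For completeness we include a proof, which combines ideas from [MP] and [M].

**Lemma 4.** *If $g(z)=\alpha z+a_2z^2+\cdots$ is spherically convex and $\alpha>0$, then $|a_2/\alpha|^2+\alpha^2\le1$.*

*Proof.* An open hemisphere containing $0$ is a Euclidean disk. By Lemma 1, a proper spherically convex domain containing $0$ is an intersection of such disks, so it is bounded and convex in the Euclidean sense.

Let $b$ be a point outside $g(\mathbb D)$ nearest to $0$, and put $d=|b|$. For $|w|<d$, the function
$$
\frac{g-w}{1+\bar wg}=-w+(1+|w|^2)\big(\alpha z+(a_2-\bar w\alpha^2)z^2+\cdots\big)
$$
is spherically convex and takes the value $0$. It is therefore a convex univalent function. Such a function $\sum b_nz^n$ satisfies Löwner's bound $|b_2|\le|b_1|$ [Du, §2.5]. Hence $|a_2/\alpha-\bar w\alpha|\le1$. Taking the supremum over $w$ gives $|a_2/\alpha|\le1-\alpha d$.

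Now take an open hemisphere that contains $g(\mathbb D)$ and omits $b$. Its boundary is tangent to $|w|=d$ at $b$ and passes through the antipode $-1/\bar b$. So it is the disk with diameter $[b,-1/\bar b]$. Schwarz–Pick for this disk gives $\alpha\le2d/(1+d^2)$, which is equivalent to $(1-\alpha d)^2\le1-\alpha^2$. ∎

**Proof of Theorem 3.** Again assume $f(\mathbb D)\subset\mathbb D$. Write $r=|z|$ and $v=\log[(1+r^2)f^\#]$. Direct differentiation gives
$$
\tfrac14\Delta v=(1+r^2)^{-2}-(f^\#)^2. \tag{1}
$$

Fix $z$. Apply Lemma 4 to $g(\zeta)=T\big(f\big(\frac{\zeta+z}{1+\bar z\zeta}\big)\big)$, where the rotation $T$ is chosen so that $g(0)=0$ and $g'(0)>0$. Here
$$
\alpha=(1-r^2)f^\#(z),\qquad \frac{a_2}{\alpha}=(\partial_\zeta\log g^\#)(0)=(1-r^2)v_z-\frac{2\bar z}{1+r^2}.
$$
Expand the square and divide by $(1-r^2)^2$. Using (1) and $2\operatorname{Re}(zv_z)=rv_r$, we obtain
$$
\Delta v+\frac{8r}{1-r^4}\,v_r\ge|\nabla v|^2 .
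$$
The weight $k(r)=\big(\frac{1+r^2}{1-r^2}\big)^2$ satisfies $k'/k=8r/(1-r^4)$. So the divergence theorem gives
$$
2\pi r\,k(r)M_p'(r)=\iint_{r\mathbb D}\operatorname{div}(k\nabla e^{pv})\,dx\,dy\ \ge\ p(p+1)\iint_{r\mathbb D}k\,e^{pv}|\nabla v|^2\,dx\,dy .
$$
If the last integral vanished, $v$ would be constant near $0$, and (1) would give $f^\#(0)=1$. Since $|f'(0)|\le1-|f(0)|^2$, this would force $f(z)=e^{i\theta}z$, which is excluded. Hence $M_p'>0$. In particular, $\mathcal L=M_1$ is strictly increasing.

For $\Phi$, write $A(r)=F(s)$ with $s=A_0(r)\in(0,\pi/2)$. Then $F'(s)=M_2(r)$, so $F$ is strictly convex. Consequently
$$
F(s)+F'(s)\left(\tfrac\pi2-s\right)<\lim_{\sigma\uparrow\pi/2}F(\sigma)\le\tfrac\pi2 . \tag{2}
$$
By Gauss–Bonnet, the image of $|z|=r$ has total geodesic curvature $2\pi-4A(r)$. Thus $\Phi=(\frac\pi2-F(s))/(\frac\pi2-s)$, and (2) says that $d\Phi/ds>0$. ∎

Since $\mathcal L(r)\to f^\#(0)$ as $r\to0$, Theorem 3 also contains the length Schwarz lemma [KR, Theorem 1.3]: $\mathcal L(r)\ge f^\#(0)$, with equality only for rotations.

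**Remark.** Section 7 of the arXiv version of [KR] states, on the basis of a plot, that $\Phi$ is not increasing for $f(z)=e^z$. That would contradict Theorem 3, so we check this example directly. The formulas in [KR] give
$$
\Phi(r)=\frac{1+r^2}{1-r^2}\,m(r),\qquad m(r)=\frac1{2\pi}\int_0^{2\pi}(1-x\tanh x)\,dt,\qquad x=r\cos t .
$$
From $x\tanh x\le x^2$ and $x\,(x\tanh x)'\le2x^2$ we get $m>\frac12$ and $m'\ge-r$. Hence $\Phi'/\Phi\ge4r/(1-r^4)-2r>0$, and $\Phi$ is increasing in this example too.
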